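\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Characters of maximal rank yield mixed partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Whistler's theorem, conjectured by
Regts and Sevenster: for real $R\ge1$, a graph parameter $f$ with
$f(\varnothing)=1$ has edge-connection ranks $\rk M_{f,t}\le R^t$ for
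all $t\ge0$ exactly when it is a mixed partition function with $k$ even
and $2\ell$ odd colours and $k+2\ell\le R$. Fragments whose ends are
coloured by vectors of a super vector space form a supercommutative
algebra, and each character of this algebra defines a bilinear form on
the colours. The hypothesis bounds the rank of the form by $R$, and a
character of maximal rank is already a model. The tools are the
Nullstellensatz and the exponential formula; tensor categories,
semisimplicity, Deligne's theorem and representation theory are not
needed. The proof also shows that a normalised multiplicative parameter
is a mixed partition function as soon as $\rk M_{f,2n}<n!$ for a single
$n$.

\medskip
\noindent\textit{MSC 2020:} 05C31 (primary); 15A72, 05A15 (secondary).

\noindent\textit{Keywords:} graph parameter; connection matrix; mixed
partition function; super vector space; Nullstellensatz.
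\end{abstract}

\section{Introduction}\label{sec:intro}

What does it take to recover a colouring model from the numbers it
assigns to graphs? For the models of de la Harpe and Jones \cite{dHJ93},
the answers have come largely from connection matrices. Positivity
conditions on these matrices appear in the theorems of Freedman, Lov\'asz
and Schrijver \cite{FLS07} on vertex colourings and of Szegedy
\cite{Sze07} on real edge-colouring models. Complex edge-colouring models
were described through linear relations by Draisma, Gijswijt, Lov\'asz,
Regts and Schrijver \cite{DGLRS12}, and through a rank bound by Schrijver
\cite{Sch15}.

Regts and Sevenster introduced models with anticommuting colours
\cite{RS17}, and then \emph{mixed partition functions}, which have
colours of both kinds \cite{RS21}. They showed that the edge-connection
ranks of such a function grow at most exponentially, and conjectured that
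no other normalised parameter has this property. Whistler \cite{Whi26}
proved the conjecture in the following sharp form; the terms are defined
in Section~\ref{sec:prelim}.

\begin{theo}[Main Theorem; Whistler]\label{theo:main}
Let $f$ be a complex-valued graph parameter with $f(\varnothing)=1$, and
let $R\ge1$ be real. The following are equivalent:
\begin{enumerate}
\item[(i)] $\rk M_{f,t}\le R^t$ for every $t\ge0$;
\item[(ii)] $f=p_h$ for some
$h\in(\Sym\C^k\otimes\Lambda\C^{2\ell})^*$ with $k+2\ell\le R$.
\end{enumerate}
In particular, the mixed partition functions are the normalised
parameters of exponentially bounded edge-connection rank.
\end{theo}

That (ii) implies (i) is the theorem of Regts and Sevenster, which we
quote, as does \cite{Whi26}. For the converse, Whistler builds a tensor
category from $f$, completes it, proves the completion semisimple,
applies Deligne's theorem on fibre functors \cite{Del02}, and converts
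the functor into a model. This paper gives a direct proof that needs none
of these steps. It also allows the hypothesis at positive arities to be
weakened to a single inequality.

\begin{theo}[One arity suffices]\label{theo:onearity}
A multiplicative graph parameter $f$ with $f(\varnothing)=1$ is a mixed
partition function if and only if $\rk M_{f,2n}<n!$ for some $n\ge1$.
\end{theo}

The proof has three steps, one to a section. In
Section~\ref{sec:algebra} we colour the ends of fragments by vectors of a
super vector space $W$ and obtain an algebra $B(W)$, whose product is
disjoint union. A character of $B(W)$ evaluates a single edge with two
coloured ends, and so defines a bilinear form on $W$. Condition (i)
forces the rank of this form to be at most $R$, so we can choose a
character of maximal rank. In Section~\ref{sec:cut} we show that its
values are unchanged when an edge is cut and the two new ends are summed
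over dual bases of colours. If this failed, the Nullstellensatz would
extend the character to two more colours, both even or both odd, and
increase the rank. In Section~\ref{sec:circuit} we cut every edge of a
graph and obtain the formula of Regts and Sevenster.
Section~\ref{sec:consequences} deduces Theorem~\ref{theo:onearity} and
the minimality of the model.

The closest antecedent of the middle step is the argument inside
Deligne's theorem \cite[\S2]{Del02} (see \cite[\S7]{Del90} for the even
case). There, after extending scalars, one splits even or odd lines off
an object until a symmetric and an exterior power of the remainder both
vanish, which makes the remainder zero. Our maximal character is an
adaptation of that idea. What is new is that it can be carried out on the
values of coloured graphs alone. An explicit linear map
(Lemma~\ref{lemm:closing}) supplies the nonvanishing needed for an
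extension, so no abelian category has to be constructed, and the
extension is at once defined over $\C$.

Several other ingredients have a history. The algebras $B(W)$ are the
values of a twisted commutative algebra, and Snowden \cite{Sno20} showed
that nilpotence in such algebras is detected on super vector spaces. The
Nullstellensatz produces the models in \cite{DGLRS12,Sch15}, where it is
combined with the invariant theory of the orthogonal group. Products of
traces over the cycles of a permutation are used in \cite{Sch15,Whi26}.
The inequality of Lemma~\ref{lemm:rank} is that of
\cite[Lemma~4.9]{Whi26}, with a Gram matrix in place of the isotypic
decomposition, and the sign count of Section~\ref{sec:circuit} is the one
indicated in a footnote to \cite[\S6.2]{Whi26}. These are debts of
method: the only results we use without proof, beyond basic algebra, are
Theorem~\ref{theo:RS} and formula~\eqref{eq:exp}.

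\section{Fragments, mixed partition functions, and two standard
facts}\label{sec:prelim}

This section sets out the notation, which agrees with \cite{RS21,Whi26}
in all essentials, and the two tools of the proof.

\subsection{Graphs, fragments, and connection matrices}

Graphs are finite and may have loops, parallel edges and \emph{free
circles} $\bigcirc$, which are edges without vertices. Every other edge,
including a loop, has two half-edges. A \emph{graph parameter} is a
complex-valued isomorphism invariant of graphs; it is
\emph{multiplicative} if $f(G\sqcup H)=f(G)f(H)$. We write
$[n]=\{1,\dots,n\}$.

A \emph{$t$-fragment} is a graph in which $t$ vertices of degree one, its
\emph{ends}, carry the labels $1,\dots,t$. Two ends are \emph{glued} by
deleting them and merging their edges; if they lie on the same edge, the
result is a free circle. We write $\overline F$ for $F$ with ends $1$ and
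$2$ glued, and $F*H$ for the graph obtained from two $t$-fragments by
gluing equally labelled ends. In $F\sqcup H$ the ends of $F$ are numbered
first. The \emph{strand} $I$ is a single edge with two ends, and the
\emph{star} $Y_m$ is one unlabelled vertex joined to $m$ ends.

The \emph{edge-connection matrix} $M_{f,t}$ has rows and columns indexed
by the isomorphism classes of $t$-fragments, and entries $f(F*H)$.

\subsection{Mixed partition functions}

Let $e_1,\dots,e_k$ and $\xi_1,\dots,\xi_{2\ell}$ be bases of $\C^k$ and
$\C^{2\ell}$, and put
\begin{equation}\label{eq:eta}
\eta_j=-\xi_{j+\ell},\qquad \eta_{j+\ell}=\xi_j\qquad(j\in[\ell]).
\end{equation}
A set $D$ of edges is \emph{Eulerian} if each vertex meets an even number
of its half-edges. For each such $D$ fix an Eulerian orientation and, at
every vertex $v$, a partition $\kappa_v$ of the half-edges of $D$ at $v$
into pairs $(a,a')$ with $a$ incoming and $a'$ outgoing. The pairs link
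the edges of $D$ into circuits; let $c(\kappa)$ be their number.

\begin{defi}[{\cite[Definition~5]{RS21}}]\label{defi:mpf}
For $h\in(\Sym\C^k\otimes\Lambda\C^{2\ell})^*$ and a graph $G=(V,E)$
without free circles, set
\[
p_h(G)=\sum_{D\text{ Eulerian}}(-1)^{c(\kappa)}
\sum_{\substack{\psi\colon E\setminus D\to[k]\\ \varphi\colon D\to[2\ell]}}
\prod_{v\in V}h\Bigl(\bigodot_{a}e_{\psi(a)}\otimes
\bigwedge_{(a,a')\in\kappa_v}\xi_{\varphi(a)}\wedge\eta_{\varphi(a')}\Bigr).
\]
Here the symmetric product runs over the half-edges of $E\setminus D$ at
$v$, and a half-edge has the colour of its edge. Each free circle
contributes a further factor $k-2\ell$. We call $p_h$ a \emph{mixed
partition function} and $h$ a \emph{model} of it with $k+2\ell$ colours.
\end{defi}

The value does not depend on the orientations and pairings \cite{RS21};
our proof applies to any choice of them.

\begin{theo}[{Regts--Sevenster \cite[Theorem~6]{RS21}}]\label{theo:RS}
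For $h$ as above, $\rk M_{p_h,t}\le(k+2\ell)^t$ for all $t\ge0$, where
$0^0=1$.
\end{theo}

\subsection{The exponential formula and the Nullstellensatz}

For $\pi\in S_n$ let $c(\pi)$ be the number of cycles, fixed points
included. The exponential formula \cite[\S5.1]{Sta99} states that, for
complex numbers $y_1,y_2,\dots$,
\begin{equation}\label{eq:exp}
\sum_{n\ge0}\frac{z^n}{n!}\sum_{\pi\in S_n}\
\prod_{\gamma\text{ cycle of }\pi}y_{|\gamma|}
=\exp\Bigl(\sum_{m\ge1}\frac{y_m}{m}z^m\Bigr)
\qquad\text{in }\C[[z]].
\end{equation}

A \emph{super vector space} is a $\mathbb Z/2$-graded complex vector
space, and $|x|$ denotes the parity of a homogeneous element. A
$\mathbb Z/2$-graded unital algebra is \emph{supercommutative} if
$xy=(-1)^{|x||y|}yx$ for homogeneous $x,y$. A \emph{character} is a
unital algebra homomorphism to $\C$. Odd elements have square zero, so
every character vanishes on them. We need the Nullstellensatz in
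countable dimension (compare \cite{Ami56}), and recall its proof.

\begin{lemm}\label{lemm:null}
Let $Q$ be a supercommutative $\C$-algebra of at most countable
dimension. An even element $q$ on which every character of $Q$ vanishes
is nilpotent.
\end{lemm}

\begin{proof}
The element $q$ is central. If it is not nilpotent, then $Q[q^{-1}]\ne0$;
let $K$ be its quotient by a maximal two-sided ideal. An odd element
generates an ideal of square zero, so it vanishes in $K$. Hence $K$ is
commutative, and is a field of at most countable dimension over $\C$. Any
$y\in K\setminus\C$ would be transcendental, and the uncountably many
elements $(y-\lambda)^{-1}$, $\lambda\in\C$, would be linearly
independent. Thus $K=\C$, and $Q\to K$ is a character not vanishing on
$q$.
\end{proof}

\section{Coloured fragments and their characters}\label{sec:algebra}

From now on $f$ is a graph parameter with $f(\varnothing)=1$ and
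$\rk M_{f,0}\le1$. We attach an algebra to $f$ and bound the rank of its
characters.

\subsection{The connection quotient}

Let $N_t$ be the space of finite linear combinations $X$ of $t$-fragments
such that $f(X*H)=0$ for every $t$-fragment $H$, with $*$ and $f$
extended linearly. Let $A_t$ be the space of all combinations modulo
$N_t$. It is isomorphic to the row space of $M_{f,t}$, so
$\dim A_t=\rk M_{f,t}$.

\begin{lemm}\label{lemm:quotient}
Relabelling, disjoint union and the gluing of two ends are well defined
on the spaces $A_t$. Moreover $A_0=\C\varnothing\ne0$, and
$G=f(G)\varnothing$ in $A_0$ for every graph $G$.
\end{lemm}

\begin{proof}
Let $T$ be a relabelling, the union with a fixed fragment $F'$, or the
map $F\mapsto\overline F$. For each $H$ there is an $H'$ with
$T(F)*H=F*H'$ for all $F$: in the three cases, relabel $H$, glue $F'$
onto the corresponding ends of $H$, or take $I\sqcup H$. So $T$ preserves
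the kernels. Since $f(\varnothing*\varnothing)=1$ and $\dim A_0\le1$, the
empty graph is a basis of $A_0$. Pairing $G=\lambda\varnothing$ with
$\varnothing$ gives $\lambda=f(G)$.
\end{proof}

In particular $f$ is multiplicative.

\subsection{The algebra of coloured fragments}

Let $W$ be a finite-dimensional super vector space. A \emph{word} is a
finite sequence of homogeneous vectors of $W$; it is \emph{even} if it
has an even number of odd entries. For $X\in A_t$ and a word
$w=(w_1,\dots,w_t)$, write $X(w)$ for
$X\otimes w_1\otimes\dots\otimes w_t$, and regard it as $X$ with colour
$w_r$ on end $r$. Define $B(W)$ to be
$\bigoplus_{t\ge0}A_t\otimes W^{\otimes t}$ modulo the \emph{sign rule}
\begin{equation}\label{eq:sign}
X^\sigma(w_{\sigma(1)},\dots,w_{\sigma(t)})=\pm X(w_1,\dots,w_t)
\qquad(\sigma\in S_t).
\end{equation}
Here $X^\sigma$ gives the label $r$ to the end of $X$ labelled
$\sigma(r)$, and the sign is that of the permutation induced on the odd
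entries. Thus each end keeps its colour, and only the order in which the
ends are listed changes. A block of consecutive entries forming an even
word can be moved without a sign.

The product
\[
X(w)\,X'(w')=(X\sqcup X')(w,w')
\]
respects \eqref{eq:sign}. It makes $B(W)$ a supercommutative algebra of
at most countable dimension, graded by the parity of words, in which a
graph $G$ equals the scalar $f(G)$. If $U\subseteq W$ is a graded
subspace, then $B(U)$ is a subalgebra of $B(W)$; the natural map is
injective because a projection $W\to U$ gives it a left inverse.

\subsection{The rank of a character}

A character $\chi$ of $B(W)$ defines a bilinear form
\[
b_\chi(u,u')=\chi\bigl(I(u,u')\bigr)
\]
on $W$. The \emph{rank} of $\chi$ is the rank of this form. There is
always a character of rank zero, since $B(0)=A_0=\C$.

The even and odd parts of $W$ are orthogonal for $b_\chi$, and by
\eqref{eq:sign} the form is symmetric on the first and skew-symmetric on
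the second. Restricting $\chi$ to a graded complement of the radical
makes the form nondegenerate and preserves its rank $d$. We then call
$\chi$ \emph{nondegenerate}. In this case $d=k+2\ell$, and we can choose
an even basis $e_1,\dots,e_k$ and an odd basis $\xi_1,\dots,\xi_{2\ell}$
with $b_\chi(e_i,e_j)=\delta_{ij}$ and $b_\chi(\xi_i,\eta_j)=\delta_{ij}$.
By \eqref{eq:eta}, the second condition asks only for a symplectic basis,
with $b_\chi(\xi_{j+\ell},\xi_j)=1$. Put
\begin{equation}\label{eq:bases}
\begin{aligned}
(u_1,\dots,u_d)&=(e_1,\dots,e_k,\xi_1,\dots,\xi_{2\ell}),\\
(u_1^*,\dots,u_d^*)&=(e_1,\dots,e_k,\eta_1,\dots,\eta_{2\ell}),
\end{aligned}
\qquad\text{so that}\qquad b_\chi(u_i,u_j^*)=\delta_{ij}.
\end{equation}

\begin{lemm}[The rank bound]\label{lemm:rank}
If some $B(W)$ has a character of rank $d\ge1$, then for all $n\ge1$
\[
\rk M_{f,2n}\ge d^{2n}\Big/\binom{n+d^2-1}{n}.
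\]
Consequently $\liminf_{n\to\infty}(\rk M_{f,2n})^{1/2n}\ge d$.
\end{lemm}

\begin{proof}
Take the character $\chi$ nondegenerate. Define a linear map $Z$ from
$A_{2n}$ to the matrices with rows and columns indexed by $[d]^n$ by
\[
Z(X)_{\mathbf i,\mathbf j}
=\chi\bigl(X(u_{i_1},\dots,u_{i_n},u^*_{j_1},\dots,u^*_{j_n})\bigr).
\]
For $\pi\in S_n$ let $I_\pi$ consist of $n$ strands, joining end $r$ to
end $n+\pi(r)$. Up to sign, a colouring of $I_\pi$ is the product of its
coloured strands, so
\begin{equation}\label{eq:Z}
Z(I_\pi)_{\mathbf i,\mathbf j}=
\begin{cases}\pm1&\text{if }\mathbf i=\mathbf j\circ\pi,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Let $K$ be the Gram matrix of the real matrices $Z(I_\pi)$ for the
entrywise inner product. Then $\rk K\le\dim A_{2n}$. By \eqref{eq:Z},
$K_{\pi\pi}=d^n$, and $|K_{\pi\sigma}|$ is at most the number of
$\mathbf j$ with $\mathbf j\circ\pi=\mathbf j\circ\sigma$, which is
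$d^{c(\pi\sigma^{-1})}$. Hence
\[
\tr K=n!\,d^n,\qquad
\tr K^2\le n!\sum_{\pi\in S_n}d^{2c(\pi)}=n!^2\binom{n+d^2-1}{n},
\]
the last equality being \eqref{eq:exp} with all $y_m=d^2$. The
Cauchy--Schwarz inequality for the nonzero eigenvalues of $K$ gives
$(\tr K)^2\le\rk K\cdot\tr K^2$, which proves the bound. The last
assertion follows because the binomial coefficient is a polynomial
in~$n$.
\end{proof}

\section{Maximal characters and the cutting identity}\label{sec:cut}

In this section and the next we assume that the ranks of the characters
of all the algebras $B(W)$ are bounded, with maximum $d\ge0$. Fix a space
$W$ and a nondegenerate character $\chi$ of $B(W)$ of rank $d$, with
bases as in \eqref{eq:bases}. The following theorem is the heart of the
proof.

\begin{theo}[Cutting identity]\label{theo:cut}
For every $(2+s)$-fragment $F$ and every even word $w$ of length $s$,
\[
\chi\bigl(\overline F(w)\bigr)
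=\sum_{i=1}^{d}(-1)^{|u_i|}\,\chi\bigl(F(u_i,u_i^*,w)\bigr).
\]
\end{theo}

We first write the difference of the two sides as a trace. Maximality
then makes a certain element nilpotent, and closing up its powers shows
that the trace is zero.

\subsection{Links and the defect}

A \emph{link} is a pair $g=(F,w)$ as in the theorem. We picture it as $F$
with its last $s$ ends coloured by $w$; the uncoloured ends $1$ and $2$
are its \emph{left} and \emph{right} ends. The product $gg'$ of two links
glues the right end of $g$ to the left end of $g'$ and concatenates the
words. The \emph{trace} of $g$ is the even element
$\tr g=\overline F(w)$ of $B(W)$. For vectors $\alpha,\beta$ in a space
containing $W$, put $g(\alpha,\beta)=F(\alpha,\beta,w)$. We extend these
operations to formal linear combinations of links. Since the words of
links are even, the order in which they are listed never affects an
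element of $B(W)$.

The strand $I$ is a link with the empty word. Let $J_i$ be the link with
two strands, one joining ends $1$ and $3$ and the other ends $2$ and $4$,
and with word $(u_i^*,u_i)$. The \emph{defect} is
\[
\Delta=I-\sum_{i=1}^dJ_i .
\]
In $\tr(J_ig)$ the left end of $g$ receives the colour $u_i$ and the
right end the colour $u_i^*$, and $u_i^*$ is listed first. Exchanging the
two gives
\begin{equation}\label{eq:defect}
\tr(\Delta g)=\overline F(w)-\sum_{i=1}^d(-1)^{|u_i|}F(u_i,u_i^*,w).
\end{equation}
So we must show that $\chi(\tr(\Delta g))=0$ for every link $g$.

\subsection{Two new colours}

Let $\eps\in\{1,-1\}$ and $W'=W\oplus\C\alpha\oplus\C\beta$, where
$\alpha$ and $\beta$ are both even if $\eps=1$ and both odd if $\eps=-1$.
Consider the even element $q=\Delta(\alpha,\beta)$ of $B(W')$. Moving
$\beta$ past the even word $(u_i^*,u_i)$ gives
\begin{equation}\label{eq:q}
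q=I(\alpha,\beta)-\sum_{i=1}^dI(\alpha,u_i^*)\,I(u_i,\beta).
\end{equation}
Let $\mathfrak m\subset B(W)$ be the kernel of $\chi$. It contains all
odd elements, so it is graded, and $B(W')\mathfrak m$ is a graded
two-sided ideal of $B(W')$.

\begin{lemm}[Nilpotence]\label{lemm:nilpotent}
We have $q^n\in B(W')\mathfrak m$ for all sufficiently large $n$.
\end{lemm}

\begin{proof}
A character of $B(W')/B(W')\mathfrak m$ is a character $\chi'$ of $B(W')$
that extends $\chi$. Form the matrix of $b_{\chi'}$ with rows
$u_1,\dots,u_d,\alpha$ and columns $u_1^*,\dots,u_d^*,\beta$. Its upper
left $d\times d$ block is the identity, so its determinant is
\[
b_{\chi'}(\alpha,\beta)
-\sum_{i=1}^d b_{\chi'}(\alpha,u_i^*)\,b_{\chi'}(u_i,\beta)=\chi'(q).
\]
The rank of $\chi'$ is at most $d$ by maximality, so $\chi'(q)=0$. Now
apply Lemma~\ref{lemm:null}.
\end{proof}

To return from $B(W')$ to $B(W)$, we join the ends coloured $\beta$ to
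the ends coloured $\alpha$ through copies of a link, in all possible
ways.

\begin{lemm}[Closing]\label{lemm:closing}
For every link $g$ and every $n\ge1$ there is a linear map
$L_n\colon B(W')\to B(W)$ such that
\begin{enumerate}
\item[(a)] $L_n(yx)=L_n(y)\,x$ for $y\in B(W')$ and $x\in B(W)$;
\item[(b)] $\displaystyle L_n(q^n)=\sum_{\pi\in S_n}\eps^{\,n-c(\pi)}
\prod_{\gamma\text{ cycle of }\pi}\tr\bigl((\Delta g)^{|\gamma|}\bigr)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Expand all colours in the basis $u_1,\dots,u_d,\alpha,\beta$. The sign
rule preserves the number of ends coloured $\alpha$ and the number
coloured $\beta$, so these two numbers grade $B(W')$. Let $L_n$ vanish on
all components other than that of degree $(n,n)$. This component is
spanned by the elements
\[
y=X(\alpha,\beta,\dots,\alpha,\beta,w),
\qquad X\in A_{2n+s},\quad w\text{ a word of length $s$ in }W.
\]
Signs multiply under successive rearrangements. So, apart from
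multilinearity, the relations among these elements are generated by the
instances of \eqref{eq:sign} that keep this shape: those permuting the
$\alpha$-ends, those permuting the $\beta$-ends, and those permuting the
last $s$ ends.

Let $w_g$ be the word of $g$. For $\pi\in S_n$, form $X_\pi$ from $X$ and
$n$ copies of the fragment of $g$ by gluing the left end of the $r$-th
copy to the $r$-th $\beta$-end, and its right end to the $\pi(r)$-th
$\alpha$-end. By Lemma~\ref{lemm:quotient}, $X_\pi$ is well defined and
linear in $X\in A_{2n+s}$. Set
\[
L_n(y)=\sum_{\pi\in S_n}\eps^{\,n-c(\pi)}\,X_\pi(w,w_g,\dots,w_g).
\]
The coefficient $\eps^{\,n-c(\pi)}$ is $1$ if $\eps=1$ and
$\operatorname{sgn}\pi$ if $\eps=-1$. Permuting the $\alpha$-ends or the
$\beta$-ends by $\sigma$ translates the index $\pi$ by $\sigma^{\pm1}$,
up to a reordering of the copies of $g$, which is free because $w_g$ is
even. It therefore multiplies the sum by $\eps^{\,n-c(\sigma)}$, exactly
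as \eqref{eq:sign} requires. Permutations of the last $s$ ends are
covered by the sign rule in $B(W)$. Hence $L_n$ is well defined.

For (a), multiplying by a coloured fragment $x\in B(W)$ preserves the two
degrees and adds a part that the gluing does not touch; its word moves
past the copies of $w_g$ without a sign. For (b), let $g_1,\dots,g_n$ be
links and take $y=g_1(\alpha,\beta)\cdots g_n(\alpha,\beta)$. The words
of the $g_r$ move to the right without a sign. In the term of $\pi$, a
copy of $g$ leads from the right end of $g_r$ to the left end of
$g_{\pi(r)}$. Each cycle $(r\ \pi(r)\ \dots)$ thus contributes the factor
$\tr(g_r\,g\,g_{\pi(r)}\,g\cdots)$. By multilinearity we may put $\Delta$
for every $g_r$, which gives (b).
\end{proof}

\subsection{Proof of the cutting identity}

\begin{proof}[Proof of Theorem~\ref{theo:cut}]
Let $g=(F,w)$ and $\tau_m=\chi\bigl(\tr((\Delta g)^m)\bigr)$. These
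numbers do not depend on $\eps$. For $\eps=\pm1$ put
\[
P_\eps(z)=\exp\Bigl(\eps\sum_{m\ge1}\frac{\tau_m}{m}z^m\Bigr).
\]
By \eqref{eq:exp} and Lemma~\ref{lemm:closing}(b), the coefficient of
$z^n$ in $P_\eps$ is $\eps^n\chi(L_n(q^n))/n!$ for $n\ge1$. By
Lemma~\ref{lemm:closing}(a), $\chi\circ L_n$ vanishes on
$B(W')\mathfrak m$, so by Lemma~\ref{lemm:nilpotent} this coefficient is
zero for large $n$. Thus $P_1$ and $P_{-1}$ are polynomials. Their
product is $1$, so both are constant. In particular $\tau_1=0$, which by
\eqref{eq:defect} is the assertion.
\end{proof}

The last step is where both parities are needed. For example, if $W=0$
and $g=I$, the two series are $(1-z)^{\mp f(\bigcirc)}$. When
$f(\bigcirc)=-2$ the series for even colours is a polynomial, and only
the series for odd colours shows that the character of rank zero is not
maximal.

\section{The circuit sign and the proof of the Main
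Theorem}\label{sec:circuit}

The model is read off from the stars. Relabelling a star does not change
it, so by \eqref{eq:sign} the formula
\[
h\bigl(e_{i_1}\odot\dots\odot e_{i_r}\otimes
\xi_{j_1}\wedge\dots\wedge\xi_{j_s}\bigr)
=\chi\bigl(Y_{r+s}(e_{i_1},\dots,e_{i_r},\xi_{j_1},\dots,\xi_{j_s})\bigr)
\]
defines a functional $h$ on $\Sym\C^k\otimes\Lambda\C^{2\ell}$.

\begin{theo}\label{theo:model}
We have $f=p_h$. Thus, whenever the ranks of the characters have a
maximum $d$, the parameter $f$ has a model with $d$ colours.
\end{theo}

\begin{proof}
Theorem~\ref{theo:cut} with $F=I$ gives
$f(\bigcirc)=\sum_i(-1)^{|u_i|}=k-2\ell$. Since $f$ is multiplicative, it
remains to treat a graph $G=(V,E)$ without free circles.

Call the two half-edges of each edge $x$ by the names $x^+$ and $x^-$.
Cutting all edges turns $G$ into a disjoint union $Y$ of stars, one for
each vertex, whose ends are the half-edges of $G$. List these ends in
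pairs $(x^+,x^-)$. Applying Theorem~\ref{theo:cut} once for each edge
gives
\begin{equation}\label{eq:expansion}
f(G)=\chi(G)=\sum_{D\subseteq E}(-1)^{|D|}
\sum_{\substack{\psi\colon E\setminus D\to[k]\\ \varphi\colon D\to[2\ell]}}
\chi\bigl(Y(w_{\psi,\varphi})\bigr),
\end{equation}
where the word $w_{\psi,\varphi}$ colours the pair $(x^+,x^-)$ by
$(e_{\psi(x)},e_{\psi(x)})$ if $x\notin D$ and by
$(\xi_{\varphi(x)},\eta_{\varphi(x)})$ if $x\in D$. Each pair is an even
word, so the order of the pairs is immaterial.

Up to sign, $Y(w_{\psi,\varphi})$ is the product of its coloured stars.
If $D$ is not Eulerian, one of these is odd, and $\chi$ vanishes on it.
So fix an Eulerian $D$, with its orientation and pairing $\kappa$. By
\eqref{eq:eta},
\[
\sum_j\xi_j\otimes\eta_j=-\sum_j\eta_j\otimes\xi_j .
\]
Together with \eqref{eq:sign}, this shows that the sum over $\varphi$ in
\eqref{eq:expansion} is unchanged if the names $x^+$ and $x^-$ are
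exchanged for an edge $x\in D$. We may therefore assume that $x^+$ is
incoming at its vertex and $x^-$ outgoing, for every $x\in D$.

The pairs of $\kappa$ are then $(x^+,\nu(x)^-)$ for a permutation $\nu$
of $D$, and the cycles of $\nu$ are the circuits of $\kappa$. Passing
from the list $(x^+,x^-)_{x\in D}$ to the list $(x^+,\nu(x)^-)_{x\in D}$
permutes the outgoing half-edges by $\nu$, and so contributes the sign
$\operatorname{sgn}\nu=(-1)^{|D|-c(\kappa)}$. With the factor
$(-1)^{|D|}$ in \eqref{eq:expansion}, this leaves $(-1)^{c(\kappa)}$. The
new pairs and the even colours can now be grouped by vertex without any
further sign. Applying $\chi$ to the resulting product of stars gives the
product over $V$ in Definition~\ref{defi:mpf}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{theo:RS} shows that (ii) implies (i). Assume (i). The case
$t=0$ gives $\rk M_{f,0}\le1$, so Section~\ref{sec:algebra} applies. By
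Lemma~\ref{lemm:rank} every character has rank at most $R$. Characters
exist, so their ranks have a maximum $d\le R$, and
Theorem~\ref{theo:model} gives $f=p_h$ with $k+2\ell=d\le R$.
\end{proof}

\section{Minimal models and a criterion at one
arity}\label{sec:consequences}

We end with two consequences. The first recovers the description of the
least number of colours in \cite[Theorem~1.2]{Whi26}.

\begin{coro}
If $f$ is a mixed partition function, then the maximal rank $d$ of a
character is the least number of colours of a model of $f$, and
$d=\lim_{n\to\infty}(\rk M_{f,2n})^{1/2n}$.
\end{coro}

\begin{proof}
By Theorem~\ref{theo:RS} and Lemma~\ref{lemm:rank}, the number of colours
of any model bounds the rank of any character. Theorem~\ref{theo:model}
gives a model with exactly $d$ colours. The limit follows from
Theorem~\ref{theo:RS} for this model and Lemma~\ref{lemm:rank}.
\end{proof}

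The second rests on the fact that the connection ranks at positive
arities served only to bound the ranks of characters. Nothing in
Sections~\ref{sec:cut} and~\ref{sec:circuit} requires the spaces $A_t$ to
be finite-dimensional.

\begin{proof}[Proof of Theorem~\ref{theo:onearity}]
If $f=p_h$, then $\rk M_{f,2n}\le(k+2\ell)^{2n}<n!$ for large $n$.
Conversely, let $f$ be multiplicative, so that $\rk M_{f,0}\le1$, and let
$\rk M_{f,2n}<n!$. Suppose that some character has rank at least $n$. By
\eqref{eq:Z}, the column of $Z(I_\pi)$ indexed by
$\mathbf j=(1,\dots,n)$ has a single nonzero entry, in the row
$(\pi(1),\dots,\pi(n))$. The $n!$ fragments $I_\pi$ are then linearly
independent in $A_{2n}$, a contradiction. So all characters have rank
less than $n$, and Theorem~\ref{theo:model} gives a model with fewer than
$n$ colours.
\end{proof}

\end{document}
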